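\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\op}[1]{\textit{#1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{Choice Dictionaries with Robust Iteration\\ and Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A choice dictionary maintains a coloring of $\{1,\ldots,n\}$ with $c$ colors
and can produce one or all elements of a given color. Its iteration is
\emph{robust} if, however the colors change in the meantime, it reports no
element twice and misses none that keeps the color. For fixed $c$, Hagerup and
Kammer supported all operations in $O(t)$ time with a redundancy of roughly
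$n(t/\log n)^t$ bits. Later dictionaries use much less space, but give up
robustness.

We show that robust iteration is possible in the optimal space. For every
fixed $c\ge2$ there is a Las Vegas choice dictionary that occupies
$n\log_2c+O(\log n)$ bits, all tables included, is initialized in constant time
and executes each operation in constant expected time. A redundancy of
$\Omega(\log n)$ is necessary. The time is constant with high probability if
$c$ is a power of~2 or the redundancy may be $O((\log n)^2)$.
Deterministically, we obtain $O(t)$ worst-case time with a redundancy of
$O(n^{2^{-t}}(\log n)^2)$. As an application, a breadth-first search can be
carried out in linear expected time with $n\log_23+O(\log n)$ bits.
\end{abstract}

\section{Introduction}

To represent an arbitrary coloring of $n$ elements with $c$ colors, a data
structure needs $n\log c$ bits, where $\log=\log_2$. What it occupies beyond
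this is its \emph{redundancy}. We study the redundancy of the following data
type, which Hagerup and Kammer~\cite{HK16} introduced as a tool for
space-efficient algorithms.

\begin{definition}
A \emph{choice dictionary} is initialized with integers $n\ge1$ and $c\ge2$.
It maintains a partition of $\{1,\ldots,n\}$ into possibly empty classes
$S_0,\ldots,S_{c-1}$, with all elements initially in $S_0$, under these
operations:
\begin{description}
\item[\normalfont$\op{color}(\ell)$:] Returns the $j$ with $\ell\in S_j$.
\item[\normalfont$\op{setcolor}(j,\ell)$:] Moves $\ell$ to $S_j$.
\item[\normalfont$\op{choice}(j)$:] Returns some element of $S_j$, or 0 if
there is none.
\item[\normalfont$\op{iterate}(j)$:] Stands for three operations: \op{init}
begins a new iteration over $S_j$, \op{next} \emph{enumerates} one element (or
returns 0 if the iteration is exhausted), and \op{more} tells whether \op{next}
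would enumerate an element.
\end{description}
\end{definition}

One iteration per color may be in progress, and calls of \op{setcolor} may be
interleaved with them. An iteration over $S_j$ is \emph{robust} if it enumerates
every element that stays in $S_j$ throughout, enumerates elements only while
they are in $S_j$, and enumerates no element twice.

Our model is the word RAM of~\cite{HK16}, with multiplication, division and a
word length of at least $\log n$. Memory is initially arbitrary. Our randomized
structures can draw a random word in constant time. They are always correct and
always respect their space bounds. Their time bounds hold for each individual
operation, even if the user chooses the operations on the basis of earlier
answers.

The main theorem of Hagerup and Kammer \cite[Theorem~7.9]{HK16} provides, for
fixed $\epsilon>0$, constant-time initialization, all operations including
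robust iteration in $O(t)$ time, and a redundancy of
\begin{equation}\label{eq:hk}
O\bigl(cn(\epsilon c^2(\log c)t/\log(n+1))^t+c^{3c}n^\epsilon\bigr).
\end{equation}
For constant time this is $n/(\log n)^{O(1)}$. Using the in-place chains of
Katoh and Goto~\cite{KG17}, Hagerup~\cite{Hag18} reduced the redundancy for
constant $c$ and constant time to one bit if $c$ is a power of~2 and to
$n^\epsilon$ otherwise; see also Kammer and Sajenko~\cite{KS18a}. Hagerup's
iterations may repeat elements, and he left robust iteration in so little space
open. He later obtained a redundancy of $O((\log n)^2)$ with constant amortized
time and \emph{almost} robust iteration, in which an element may be enumerated
twice~\cite{Hag19a}. To our knowledge, the bounds of~\cite{HK16} are still the
best published for robust iteration. Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $c\ge2$ there is a randomized choice dictionary that can be
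initialized in constant time, occupies $n\log c+O(\log n)$ bits and supports
\op{color}, \op{setcolor}, \op{choice} and robust iteration in constant expected
time. If $c$ is a power of~$2$, or if $n\log c+O((\log n)^2)$ bits are allowed,
each operation can be made to take constant time with probability at least
$1-n^{-\gamma}$, for any fixed $\gamma$.
\end{theorem}

Section~\ref{sec:lower} shows that the redundancy $O(\log n)$ is optimal,
whatever the running time. Without randomization we obtain a tradeoff in which
the exponent of $n$ decreases exponentially with~$t$.

\begin{theorem}\label{thm:det}
There are deterministic choice dictionaries with constant initialization time
that support \op{color}, \op{setcolor}, \op{choice} and robust iteration
\begin{itemize}
\item[(a)] in $O(t)$ worst-case time with $n\log c+O(n^{2^{-t}}(\log n)^2)$
bits, for fixed $c$ and arbitrary $t\ge1$;
\item[(b)] in constant worst-case time with $n\log c+O(n^\epsilon)$ bits, for
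fixed $\epsilon>0$ and $c\log c=O(\sqrt{\log n})$.
\end{itemize}
\end{theorem}

Part~(b) covers all $c$ for which some $t$ makes (\ref{eq:hk}) $O(n\log c)$,
because $(\beta t)^t\ge e^{-1/(e\beta)}$ for all $\beta,t>0$. We do not know
whether constant time and optimal redundancy can be achieved together
deterministically.

Informally, the difficulty of robust iteration is this. Suppose that half of a
sparse class has been enumerated and that the user then recolors all other
elements at random. No memory is left unused, yet the dictionary must still tell
the two halves apart. So the order of enumeration, chosen while memory was
plentiful, must have prefixes with short descriptions. The order of a linked
list does not qualify. Sorted order does, but we cannot maintain it in constant
time. We use orders given by a few hash functions, and we maintain a place at
which an iteration can start without delay even after the user has learned those
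functions.

Section~\ref{sec:iter} develops this for one set, with space proportional to the
number of \emph{absent} elements. Sections~\ref{sec:arrays} and~\ref{sec:color}
supply that space, building on the observation of~\cite{HK16} that a stretch of
elements that lacks a color can be compressed. For Theorem~\ref{thm:main} we
must also eliminate the $\Theta((\log n)^2)$-bit tables needed by the nonbinary
arrays of Dodis, P\u{a}tra\c{s}cu and Thorup~\cite{DPT10}.

\section{Preliminaries}

Let $b=\ce{\log n}$ and $[k]=\{0,\ldots,k-1\}$. From now on a \emph{word} has
$3b$ bits; the machine can simulate this word length. As in~\cite{HK16}, an
operation may temporarily use $O(1)$ additional machine words. In constant time
we can find the most significant bit of a word, compare all fields of a word
with a number, and find the first or last field with a given value
\cite{FW93}, \cite[Lemma~3.2]{HK16}.

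For $n'\le n$, Theorem~5.5 of~\cite{HK16} gives a choice dictionary for $n'$
elements with $O(c(n'+b))$ bits, constant time for all operations and the
initialization, and robust iteration. We call it the \emph{plain dictionary}.
It allows us to assume that $n$ is larger than any given constant.

\begin{lemma}[P\u{a}tra\c{s}cu and Thorup~\cite{PT14}]
A set of $b^{O(1)}$ words can be maintained deterministically in linear space
under insertion, deletion and successor queries in constant time per operation.
\end{lemma}

We call this structure a \emph{fusion tree}. Only Theorem~\ref{thm:main} uses
it. Its few constants, which depend only on the word length, are regarded as part
of the program. The next lemma follows \cite[Lemma~3.3]{Hag18}.

\begin{lemma}\label{lem:radix}
Let $B,B'\ge2$, $F=\ce{\log\max\{B,B'\}}$ and $dF=O(b)$. If
$0\le a_i<\min\{B,B'\}$ for $i\in[d]$, then $\sum_ia_iB^i$ can be converted to
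$\sum_ia_i(B')^i$ in $O(\log b)$ time with $O(1)$ words.
\end{lemma}

\begin{proof}
Pad $d$ to a power of~2. The powers $B^{2^i}$ and $(B')^{2^i}$ with $2^i\le d$
have $O(b)$ bits in total. Suppose that each field of $3F2^i$ bits holds a number
$x<B^{2^i}$. With $D=B^{2^{i-1}}$ and $E=2F2^i$ we have $xD<2^E$ and hence
$\fl{x/D}=\fl{x\ce{2^E/D}/2^E}$, where the product fits in the field. So all
fields can be split at once into quotient and remainder. After $\log d$ rounds
every $a_i$ has its own field. In $\log d$ further rounds, merge neighboring
fields by multiplying the upper one by the appropriate power of $B'$ and adding.
\end{proof}

A \emph{scratch memory} is an array of words that is initially zero. Its
\emph{load} is its number of nonzero words, and only the load will cost space.
A \emph{workspace} is an initially zero array that can also be \emph{cleared}.
Its \emph{size} is the number of addresses written to since it was last cleared.

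\begin{lemma}\label{lem:work}
Let $\beta\ge1$ be a known quantity that changes by $O(1)$ at a time. A workspace
with $M$ addresses whose size never exceeds $\beta$ can be realized, with
constant time per access, clearing and change of $\beta$, in a scratch memory
with $O(M)$ addresses and load $O(\beta)$.
\end{lemma}

\begin{proof}
Keep a stack of addresses and store, for each of them, its value and its place in
the stack (cf.\ \cite[Exercise~2.12]{AHU74}). A boundary divides the stack into a
live lower part and an upper part of garbage. Addresses that are not live read as
zero. To clear, move the boundary to the bottom. To write to an address that is
not live, push it if necessary, swap it to the boundary and move the boundary
past it. Whenever the stack is higher than $\beta$, pop garbage and zero its
words.
\end{proof}

\section{Robust Iteration over a Single Set}\label{sec:iter}

\begin{theorem}\label{thm:iter}
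Let $N$ be a power of $2$ with $n^{2/3}\le N\le n$. A set $S\subseteq V=[N]$,
initially $\emptyset$ or $V$, can be maintained under insertion, deletion,
\op{choice} and robust iteration in a scratch memory with $O(N)$ addresses, with
constant initialization time and either of the following guarantees, where
$m=N-|S|$.
\begin{itemize}
\item[(R)] For fixed $\gamma\ge1$, the load is $O(m+1)$, and each operation takes
constant expected time and, with probability $1-O(n^{-\gamma})$, constant time.
\item[(D)] For $1\le t\le\log b$, the load is $O(m+n^{2^{-t}}b)$, and each
operation takes $O(t)$ time deterministically.
\end{itemize}
\end{theorem}

In case (R) put $t=1$ and $s=8b^3$. In case (D) put $r=2^{\ce{b/2^t}}$ and
$s=8rb=O(n^{2^{-t}}b)$, and view an element of $V$ as a string of $2^t$
characters from $[r]$. An \emph{update} is an insertion or deletion that changes
$S$. A computation runs in the \emph{background} of certain operations if each of
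them executes $Ct$ of its instructions, for a sufficiently large constant~$C$.

We maintain an involution $\pi$ of $V$ that exchanges $S\cap[m]$ with
$V\setminus(S\cup[m])$ and fixes all other elements. Initially it is the
identity. After an update it suffices to re-pair the updated element, the element
that enters or leaves $[m]$, and their partners. Storing the exclusive or of $x$
and $\pi(x)$ for every $x$ costs a load of at most $2m$. The values
$\pi(0),\ldots,\pi(m-1)$ list $V\setminus S$, and the other values list $S$. This
provides membership tests and \op{choice}. A background computation can take a
\emph{snapshot} of $\pi$ in constant time, by saving from then on the old value
of each entry that changes.

\subsection{Ordering and Dividing a Static Set}

Identify an interval $I\subseteq V$ with $[\,|I|\,]$. For a power of two
$a\le|I|$ let $d=\fl{|I|/a}$, and draw $F:[d]\to[a]$ from a pairwise independent
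family whose members take $O(1)$ words and are evaluated in constant
time~\cite{Die96}. Define a permutation of $I$ by
\[
ud+v\;\mapsto\;((u+F(v))\bmod a)\,d+v\qquad(u\in[a],\ v\in[d]),
\]
with the remaining elements fixed. (Such Feistel permutations are common in
hashing; see, e.g., \cite{ANS10}.) We call these permutations and the identity
\emph{scramblers}. A scrambler and its inverse can be evaluated in constant time.
The \emph{zones} are the intervals $\{ud,\ldots,ud+d-1\}$ for $u\in[a]$ and the
fewer than $a$ remaining singletons. Two distinct elements below $ad$ go to
uniformly random zones that are independent if the elements have different $v$,
and distinct otherwise.

\begin{lemma}\label{lem:static}
Given a list $X$ of $k$ distinct elements of an interval $I\subseteq V$, we can
do each of the following in $O(t(k+s))$ time with workspaces of size $O(k+s)$.
\begin{itemize}
\item[(a)] Compute a scrambler $g$ of $I$ and sort $g(X)$.
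\item[(b)] Suppose that $|I|$ is a power of $2$ and $k\ge2s$. Let $K$ be the
largest power of $2$ with $K\le k/s$, and let $\lambda=\fl{k/K}$. Compute a
scrambler $h$ of $I$ and a division of $I$ into $K$ intervals, called
\emph{buckets}, such that
\[
\Delta=\sum_\beta|k_\beta-\lambda|\le k/32,
\]
where $k_\beta$ is the number of elements of $h(X)$ in bucket $\beta$.
Afterwards the bucket of any element of $I$ can be found in $O(t)$ time.
\end{itemize}
In case (R) the computation may include one \emph{trial}. Its duration depends
only on $k$ and $n$. It fails with probability at most $n^{-\gamma}$, and a
failure is detected.
\end{lemma}

\begin{proof}
\emph{Case (D).} The scramblers are the identity. For (a) use the range reduction
of Kirkpatrick and Reisch~\cite{KR84}. Group the keys by their first halves. In
each group, represent a key with the smallest second half by its first half and
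every other key by its second half. Sorting the $k$ representatives recursively
reveals the order of the groups and the order within each group. After $t$ levels
bucket sort applies. This takes $O(tk+r)$ time and space. To save the factor $t$
in the space, sort $t$ parts of $X$ one after another and merge them.

For (b) sort $X$ and put $\lambda$ keys in each bucket, with the fewer than $K$
surplus keys in the last one. Then $\Delta<K\le k/32$. Flag every proper prefix
$u$ of the left end of a bucket. For each such $u$ and each character $\alpha$,
record the bucket of the smallest element of $I$ that begins with $u\alpha$, if
any. These are $O(K2^tr)=O(k)$ entries. Given $x$, find its longest flagged
proper prefix $u$ by binary search, as in~\cite{Wil83}. The entry for $u$ and the
next character of $x$ is the bucket of~$x$.

\emph{Case (R).} For (b) take $a=K$ and let the buckets be the zones. Under a
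random scrambler, $k_\beta$ has mean $k/K<2s$ and no larger variance. Hence the
expectation of $\Delta$ is at most $K(\sqrt{2s}+1)\le k/256$. Call a scrambler
\emph{good} if $\Delta\le k/128$.

For (a), use the identity and a fusion tree if $k\le s$. Otherwise choose
$k^2\le a<2k^2$. If $a>|I|$, use the identity and radix sort. If not, call a
scrambler \emph{good} if no two keys share a zone. Any scrambler with at most $s$
keys per zone will do: Radix sort the keys by their zone numbers, which are below
$4k^2$, and sort each zone with a fusion tree.

In both parts a random scrambler is good with probability at least $1/2$. A trial
draws $\ce{\gamma+1}b$ candidates, so that one is good except with probability
$n^{-\gamma-1}$. It samples each key independently with probability
$2^{-\ce{\log b}}$ and uses the sample to estimate, for every candidate, the
number $k_z$ of keys in each zone $z$. As $k\ge s=8b^3$, Chernoff bounds show
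that, except with probability $e^{-\Omega(b^2)}$, the sample has $O(k/b)$ keys
and every estimate is within $(k_z+s)/1000$ of $k_z$. All candidates are then
evaluated in $O(k)$ total time.

Choose the candidate with the smallest estimated $\Delta$ in (b), and with the
smallest estimated $\max_zk_z$ in (a). In (b) each estimate of $\Delta$ errs by
at most $(k+Ks)/1000\le k/500$, so the chosen candidate has
$\Delta\le k/128+k/250\le k/32$. In (a) the chosen candidate satisfies
$k_z-(k_z+s)/1000\le1+(1+s)/1000$ and thus $k_z\le s$ for all $z$. Finally verify
the required property on all of $X$. The trial is cut off or padded to last a
prescribed $O(k)$ time.
\end{proof}

Until the end of the section we assume that no trial fails.

\subsection{Maintaining a Starting Point}

Let $\nu=\min\{m,|S|\}+1$. We use global rebuilding~\cite{Ove83} and divide the
updates into \emph{epochs}. An epoch lasts $\ce{\nu/200}$ updates, with $\nu$
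taken at its beginning. During an epoch $\nu$ changes by at most a factor of~2.
In the background of the updates of each epoch we build a structure called a
\emph{launcher}. It is \emph{current} during the next epoch, is kept up to date
for one epoch more, and is then cleared.

In the description of a launcher, $\nu$ and $m^*$ are the values of $\nu$ and $m$
at the beginning of its construction, when we take a snapshot. Its \emph{window}
is the initial interval $W$ of $V$ whose length is the smaller of $N$ and the
least power of~2 that is at least $4(m^*+1)$. Let $X=S\cap W$ at the snapshot and
$k=|X|$. Then $\nu-1\le k\le8\nu$. We list $X$ in $O(\nu)$ time, using $\pi$ if
$|S|\le m^*$ (then $W=V$) and scanning $W$ otherwise.

If $k\ge2s$, apply Lemma~\ref{lem:static}(b) to $X$ and $W$. Otherwise let $h$ be
the identity and let $W$ be the only bucket. Extend $h$ to $V$ by the identity,
and call $h(x)$ the \emph{position} of $x$. Each bucket has two components.
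\begin{itemize}
\item Its \emph{log} lists the positions in the bucket of the elements of $X$ and
of all elements inserted later. Entries carry serial numbers and are never
removed.
\item Its \emph{roster} holds the positions in the bucket of the present elements
of $S$. In case (D) it is a doubly linked list with insertions at the front. In
case (R) it is a fusion tree, abandoned once the log has more than $7s$ entries.
\end{itemize}

If $k\ge2s$, the buckets are the leaves of a complete binary tree. Write $|v|$
for the number of leaves below a node $v$, and let $L=s/8$, which exceeds the
height of the tree. Bucket $\beta$ receives $|k_\beta-\lambda|$ \emph{ticks} at
the outset and one tick for each later update with a position in $\beta$. Its
$i$th tick increments a counter $z_v$ at its ancestor $v$ of height $i\bmod L$,
if there is one. When $z_v$ reaches $2|v|+i$ with $1\le i\le|v|$, the $i$th leaf
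below $v$ becomes \emph{spoiled}. A tick takes constant time. The unspoiled
leaves are kept in a doubly linked list.

The construction, including the updates that arrive meanwhile, takes $O(t\nu)$
time and so finishes within the epoch. Throughout its life the launcher occupies
workspaces of size $O(\nu)=O(m+1)$. Initially $\nu=1$, and the initialization
builds a first current launcher in constant time.

\begin{lemma}\label{lem:launch}
If a current launcher has one bucket, its log has at most $3s$ entries. Otherwise
the launcher has an unspoiled leaf. Below every ancestor $v$ of such a leaf,
including the leaf itself, there are at least $s|v|/2$ elements of $S$ and at
most $3s|v|$ log entries.
\end{lemma}

\begin{proof}
At most $\ce{\nu/200}+\ce{\nu/100}\le3(k+1)/200+2$ updates have occurred since
the snapshot. This is at most $s$ if $k<2s$, which proves the first claim, and at
most $k/32$ otherwise. In the latter case the total number of ticks is
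$U\le k/16<LK$.

Let $U_v$ be the number of ticks of the buckets below $v$. Each of these buckets
sends to $v$ a fraction $1/L$ of its ticks, up to an error of~1, so
$|z_v-U_v/L|\le|v|$. A spoiled leaf lies below a node with $z_v>2|v|$ and
therefore $U_v>L|v|$. The highest such nodes have disjoint subtrees, so at most
$U/L<K$ leaves are spoiled. (This is the argument behind the dyadic maximal
inequality.)

An ancestor $v$ of an unspoiled leaf has $z_v<3|v|$, whence $U_v<4L|v|=s|v|/2$.
The numbers of elements and of log entries below $v$ both differ from
$\lambda|v|$ by at most $U_v$, and $s\le\lambda<2s$.
\end{proof}

\subsection{The Iteration}

A \emph{step} is an update or a call of \op{next}. The steps after a call of
\op{init} are divided into \emph{phases} $1,2,\ldots$. A phase lasts $\fl{m/4}+1$
steps, with $m$ taken at its beginning, so $m+1$ changes by at most a factor
of~2 during a phase. Let $m_0$ be the value of $m$ at the call of \op{init}. An
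element is \emph{stable} if it has been in $S$ ever since that call.

\paragraph{The first phase.}
The call of \op{init} clears the workspaces of the previous iteration and picks
an unspoiled leaf, or the only bucket, of the current launcher. Let $J_i$ be the
interval of positions below its ancestor of height $i$. The \emph{chunks} are
$I_0=J_0$ and $I_i=J_i\setminus J_{i-1}$ for $i\ge1$. They are intervals.

In the background of \op{init} and of the steps, a \emph{builder} appends the
stable elements of the chunks $I_0,I_1,\ldots$ to a doubly linked list $Q$. An
update marks its element as not stable and removes it from $Q$. A call of
\op{next} removes and returns the head of~$Q$.
\begin{itemize}
\item For $I_0$ the builder walks through the roster, visiting at least two
entries in \op{init} and in each step. In case (R) it uses successor queries. In
case (D) it uses a pointer that is advanced if its target is deleted. Let $g_0$
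be the identity.
\item For $I_i$ with $i\ge1$ it collects the log entries of the chunk that
predate \op{init}, removes duplicates and applies Lemma~\ref{lem:static}(a) to
obtain a scrambler $g_i$ of $I_i$. It appends the stable elements $x$ in the
order of $g_i(h(x))$. By Lemma~\ref{lem:launch} this takes $O(ts2^i)$ time.
\end{itemize}
The walk visits no position twice, and after $p$ steps the log of $I_0$ has at
most $3s+p$ entries. So the walk ends within $3s$ steps, before the roster can be
abandoned. The total work of the builder is $O(t\nu)$, where $\nu$ belongs to the
launcher. For large $C$ it therefore finishes within $\fl{\nu/800}$ steps, while
the launcher still exists. Since $m_0+1\ge\nu/4$, it also finishes within
phase~1, and its workspaces have size $O(m_0+1)$.

\begin{lemma}
If $Q$ is empty between two operations of phase~$1$ or at its end, then every
stable element has been enumerated.
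\end{lemma}

\begin{proof}
Suppose that $p$ steps have been made. They enumerated or updated at most $p$
elements. If the builder is working on $I_0$, it has visited more than $p$
elements of $S$, so one of them is in $Q$. If it is working on $I_i$ with
$i\ge1$, then $Ctp=O(ts2^i)$, so $p<s2^{i-1}/2$ for large $C$. By
Lemma~\ref{lem:launch}, at least $s2^{i-1}/2$ elements of $S$ had positions in
$J_{i-1}$ at the call of \op{init}. Again one of them is in $Q$.

So the builder has finished, and the claim is clear if $W=V$. Suppose that
$W\ne V$. At most $\nu+1\le m^*+2$ updates separate the snapshot from \op{init},
so $m_0\le2(m^*+1)$. At the call of \op{init} we thus had
\[
|S\cap W|\ge4(m^*+1)-m_0\ge2(m^*+1)>\fl{m_0/4}+1\ge p,
\]
and $Q$ cannot be empty.
\end{proof}

In the situation of the lemma the iteration ends. Otherwise let $I=I_i$ be the
chunk of the head of $Q$ at the end of phase~1. Put $J=J_i$ and $G=g_i\circ h$,
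where $g_i$ is extended by the identity. All elements enumerated so far have
positions in $J$. The stable elements with positions in $J$ that are not yet
enumerated are exactly the entries of $Q$ from $I$. We drop the rest of $Q$ by
regarding $Q$ as empty once its head is not from $I$. Note that $G$, $I$ and $J$
take only $O(1)$ words.

\paragraph{Skip structures.}
In each phase $i\ge1$ we build a structure $\Sigma_i$, which is used and kept up
to date in phase $i+1$ and then cleared. It refers to the positions given by $h$
if $i=1$ and to those given by $G$ otherwise. The two agree outside $I$. In
$\Sigma_i$ we \emph{cross out} the position of every element that is absent from
$S$ at some time after phase $i$ begins. The elements absent at the beginning are
taken from a snapshot of $\pi$, four per step. An element deleted later is
crossed out at once. The two ends of every maximal run of crossed-out positions
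point to each other, so crossing out takes constant time. The size of $\Sigma_i$
is $O(m+1)$ throughout its life.

\paragraph{The later phases.}
At the end of phase~1 we create two \emph{cursors}. One sweeps upward from
position~0, the other downward from position $N-1$, and each dies when it reaches
or passes into $J$. In phase~2, \op{next} takes an element from $Q$ or from a
cursor. At the end of phase~2, if $Q$ is not empty, a third cursor is placed on
the $G$-position of the head of $Q$. It sweeps upward and dies when it leaves
$I$. Then $Q$ and all other workspaces of the builder are cleared.

There is one exception. In case (D) with $I=I_0$, the list $Q$ is not sorted. We
keep the entries from $I_0$ in a separate workspace of size $O(s)$ and go on
using them in place of a third cursor.

A live cursor always rests on a position that is not crossed out in the skip
structure in use, so its element is in $S$. When that element is enumerated or
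about to be crossed out, the cursor moves one position on. If the new position is
crossed out, it is an end of a run, and the cursor jumps over the run in constant
time. The same applies to the starting positions $0$ and $N-1$. The third cursor
starts on a stable element, which is not crossed out. When $\Sigma_{i+1}$
replaces $\Sigma_i$, the element under a cursor has been in $S$ since phase $i$
began, so it is not crossed out in $\Sigma_{i+1}$ either. The operation \op{more}
tests whether $Q$ is nonempty or a cursor is alive.

The cursors move monotonically through disjoint ranges from which nothing was
enumerated before. Together with $Q$ they cover all remaining stable elements,
and they skip only elements that are not stable. Hence the iteration is robust.
We use $O(1)$ workspaces, each with $O(N)$ addresses and always of size $O(m+1)$
in case (R) and $O(m+s)$ in case (D). Lemma~\ref{lem:work} gives the bounds on
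the load.

\paragraph{Failed trials.}
If a trial fails, the operation in which it ends repeats it until it succeeds.
This work does not count toward the background schedule, so correctness and space
are unaffected. No answer depends on the random bits of a trial before the trial
ends, and its duration is prescribed. Thus the event that a given trial ends in a
given operation is independent of those bits. Only $O(1)$ scheduled trials can
end in one operation. The operation therefore meets a failure with probability
$O(n^{-\gamma})$, and in that case it takes $O(N)$ expected time. This proves
Theorem~\ref{thm:iter}.

\section{Nonbinary Arrays and Borrowed Memory}\label{sec:arrays}

Let $Z=c^y$ with $n^3\le Z=n^{O(1)}$. An element of $[Z]$ is a \emph{big digit};
it can hold a word. Random numbers in this section need only be uniform up to a
factor of~2.

\subsection{Arrays of Big Digits}

Part (a) of the next lemma is due to Dodis et al.~\cite{DPT10}.
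Hagerup~\cite{Hag19b} observed that their constants can be recomputed in time
proportional to the height of a node. Part (b) adds randomization to this.

\begin{lemma}\label{lem:big}
For $\sqrt n\le M\le n$, an uninitialized array of $M$ big digits can be stored
in $M\log Z+O(b)$ bits. After $O(b)$ time for preprocessing, an element can be
read or written
\begin{itemize}
\item[(a)] in constant time, if $Z$ is a power of $2$ or $O(b^2)$ further bits
are available;
\item[(b)] in $O(b)$ time, and in constant expected time if its index is
independent of the random choices of the array. In addition, with probability
$1-O(1/n)$ all unwritten elements read as numbers larger than $n$.
\end{itemize}
\end{lemma}

\begin{proof}
The case of a power of 2 is trivial. Otherwise form a forest with $\fl{M/2^{i+1}}$
nodes on level $i\ge0$, in which every node above level~0 has two children on the
level below. Each level has at most one root. Assign one array element to each
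node. The $O(b)$ elements left over are stored in $\ce{\log Z}$ bits each and
count as a topmost level. With $Y=2^{\fl{(\log Z)/2}}$ and $T_{-1}=1$, define
\[
E_i=\ce{\log(YT_{i-1}^2)},\qquad P_i=\fl{2^{E_i}/T_{i-1}^2},\qquad
T_i=\ce{Z/P_i}.
\]
Then $Y\le P_i<2Y$. An element $x$ on level $i$ is split into $x\bmod P_i$ and
the quotient $\fl{x/P_i}\in[T_i]$. Its node has $E_i$ bits. Read modulo
$P_iT_{i-1}^2$, they hold in mixed radix the node's own remainder and the
quotients of its children. The quotient of a root is stored in $\ce{\log T_i}$
bits. Decoded values are reduced modulo $Z$. An access touches two numbers and
changes no other element, even in uninitialized memory.

We have $E_i\le\log Z-\log T_i+2\log T_{i-1}+O(1/Y)$. Summed over the forest, the
terms $\log T_i$ cancel except at the roots. The total is
$M\log Z+O(M/Y+b)=M\log Z+O(b)$ bits.

Number the elements from the top level down, and lay out the levels in memory
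from the bottom up. For (a), tabulate the constants, the first index and the
address of each level. The most significant bit of an index determines its level
up to $O(1)$ candidates. For (b), recompute these data from level~0 upward, which
takes $O(i+1)$ time for an element on level $i$. Only $M/2^i+O(b)$ elements lie
on levels $i$ and higher, so a random cyclic shift of the indices makes the
expected time constant. Finally, add one random offset modulo $Z$ to all values
stored. The probability that the initial contents of some element read as a
number at most $n$ is then $O(Mn/Z)=O(1/n)$.
\end{proof}

\subsection{Vectors in a Big Digit}

\begin{lemma}\label{lem:small}
Let $e$ divide $y$. The vectors of $y/e$ entries from $[c^e]$ can be encoded
bijectively as big digits, with the zero vector encoded as $0$, so that the
following is possible after $O(b)$ time for preprocessing: reading or writing an
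entry and finding the last nonzero entry in constant time, and unpacking the
vector into binary fields in $O(\log b)$ time.
\begin{itemize}
\item[(a)] This needs $O(b^2)$ further bits, and only $O(b)$ if $c$ is a power
of~$2$.
\item[(b)] Suppose that $c$ is fixed and $y=Pd$, where $e$ divides $P$ and
$P=\Theta(b^{2/3})$. Then $O(b)$ further bits suffice for a random encoding. For
vectors independent of the encoding, the time bounds are exceeded only by a
constant expected amount.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) use the positional representation, a table of the powers of $c$ (or
shifts) and Lemma~\ref{lem:radix}. The index of the last nonzero entry is an
integer logarithm. The most significant bit of the number determines it up to
$O(1)$ candidates, which we check.

For (b) divide the vector into $d=\Theta(b^{1/3})$ \emph{pieces}
$x_0,\ldots,x_{d-1}\in[Y]$, where $Y=c^P$, each in positional representation.
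Every power $c^i$ with $i\le P$ is a product of two among $O(b^{1/3})$ stored
powers, which take $O(b)$ bits in total. So we can operate within a piece in
constant time.

Let $a=\fl{\log Y}-2\ce{\log b}$, $A=\fl{Y/2^a}=\Theta(b^2)$ and $Y'=A2^a$. Then
$Y-Y'<Y/b^2$. Draw $\rho\in[Y]$ at random and put $x'_i=(x_i+\rho)\bmod Y$. A
vector is \emph{typical} if $x'_i<Y'$ for all $i$. Its code is then
\[
2^{ad}H+\sum_i2^{ai}(x'_i\bmod2^a),\qquad\text{where }
H=\sum_iA^i\fl{x'_i/2^a}.
\]
This maps the typical vectors bijectively to $[(Y')^d]$. The powers of $A$ take
$O(d^2\log b)=O(b)$ bits and are stored, so a piece can be read or replaced in
constant time. The other vectors are grouped by the least $i$ with $x'_i\ge Y'$.
Group $i$ has $(Y')^i(Y-Y')Y^{d-1-i}$ members, which receive the next unused
codes in mixed radix. Any vector can thus be encoded or decoded in $O(d)$ time
with $O(1)$ words. At the end we subtract the code of the zero vector modulo~$Z$.

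Except with probability $O(d/b^2)$, the vectors involved in an operation are
typical and $1\le\fl{\rho/2^a}\le A-2$. In the exceptional case we spend $O(d)$
time on a complete decoding and encoding. Consider the other case.

To find the last nonzero piece, compare the code with that of the zero vector,
whose upper part we call $H_0$. In the lower parts, an exclusive or reveals the
last difference. All digits of $H_0$ lie between 1 and $A-2$. So if $i$ is the
last digit in which $H$ and $H_0$ differ, then $A^{i-1}\le|H-H_0|<A^{i+1}$, which
leaves $O(1)$ candidates for $i$. The larger of the two indices found is the
answer.

To unpack, spread the upper and lower parts into fields with
Lemma~\ref{lem:radix}, combine them, and subtract $\rho$ modulo $Y$ in all fields
at once. Two more uses of the lemma give the positional representation and then
the entries.
\end{proof}

\subsection{Borrowing Memory from Zero Entries}

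The next lemma is the in-place chain technique of Katoh and Goto~\cite{KG17}. The
use of its spare fields as additional memory appears in~\cite{Hag18,KS18b}.

\begin{lemma}\label{lem:chain}
Consider $M\le n$ uninitialized \emph{slots}, each with $\kappa\ge2$ fields that
hold big digits. With $O(1)$ further words we can maintain in them an initially
zero array of $M$ $\kappa$-tuples of big digits, with constant time for
initialization, reading and writing. When $\mu$ entries are zero, the fields
$3,\ldots,\kappa$ of the slots $1,\ldots,\mu$ are unused.
\end{lemma}

\begin{proof}
Call the indices up to $\mu$ \emph{left} and the others \emph{right}. A left and
a right index are \emph{mates} if the first fields of their slots point to each
other. The invariant is that the indices with mates are exactly the left ones
with nonzero entries and the right ones with zero entries. A nonzero right entry
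is stored in its own slot. A nonzero left entry is stored in field~2 of its slot
and the fields $2,\ldots,\kappa$ of its mate. Initially $\mu=M$.

A write changes $\mu$ by at most~1. Consider the index written to, the index that
changes sides, if any, and their mates. After the write, equally many of these
need a mate on either side. Pair them up, store their entries anew, and let those
that are left and zero point to themselves. A nonzero right entry may by accident
form a pair of mates with some left slot. The entry of that slot is zero, and we
let the slot point to itself.
\end{proof}

\begin{lemma}\label{lem:scratch}
Given an array of $M\le n$ big digits that is in use for other data, we can
realize a scratch memory with $O(M)$ addresses and constant access time. When its
load is $u$, it occupies only the first $O(u+1)$ big digits of a separate
\emph{pool}.
\end{lemma}

\begin{proof}
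Assign $O(1)$ scratch words to each index $i$ of the array. If one of them is
nonzero, the pool has an \emph{item} that holds $i$, these words and the true
value of the $i$th array element. The array element itself then holds the number
of the item. The items are numbered consecutively. So $i$ has an item exactly if
the value found at $i$ is the number of an item that holds $i$. To delete an
item, restore the array element and move the last item into the gap.
\end{proof}

\section{The Colored Choice Dictionaries}\label{sec:color}

We distinguish the \emph{fixed regime}, in which $c$ is a constant, from the
\emph{wide regime} of Theorem~\ref{thm:det}(b), in which we assume
$\epsilon\le1/2$. Until Section~\ref{sec:start} we suppose that all tables and
constants are available.

\subsection{Segments, Containers and Cells}

Let $f=\ce{\log c}$. Put $\tau=\fl{(\log b)/(64cf^2)}$ in the fixed regime and
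$\tau=\fl{\epsilon b/(64cf^2)}$ in the wide regime. A \emph{segment} consists of
$p=16cf\tau$ consecutive elements. Its \emph{spectrum} is the set of colors that
occur in it. It is \emph{rich} if every color occurs at least $R=p/(2c)=8f\tau$
times. By a Chernoff bound, the fraction of the colorings of a segment that are
not rich is at most $ce^{-p/(8c)}\le c^{-\tau}$.

Number the $c^p$ colorings so that those that are not rich come first, sorted by
spectrum, beginning with the all-zero coloring and ending with the full spectrum.
The $\tau$ leading base-$c$ digits of the number are the \emph{tag} of the
segment, and the other $p-\tau$ digits are its \emph{body}. Then:
\begin{itemize}
\item A segment with a nonzero tag is rich.
\item For a zero tag, the spectrum is a step function of the body with at most
$2^c$ steps.
\end{itemize}
Tables translate between the number and the \emph{loose form}, which has $f$ bits
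per element, and give the spectrum. They have $O(2^{fp})$ entries. They take
$O(b)$ bits in the fixed regime and $O(n^\epsilon)$ bits in the wide regime, and
they can be computed in $o(n^{1/4})$ time.

Let $y=O(b/f)$ be a multiple of $p-\tau$ with $y\fl{\log c}\ge3b$. In the fixed
regime choose it to have the form required by Lemma~\ref{lem:small}(b) for
$e=p-\tau$, and hence also for $e=\tau$. We pack tags and bodies separately into
big digits with that lemma. Let $\kappa$ be a large even constant, chosen below.
A \emph{container} consists of $q=\kappa y/\tau=O(\kappa b/R)$ consecutive
segments. Its tags fill $\kappa$ big digits, which form its \emph{tag entry}.

The tag entries form the \emph{tag array}. The big digits with the bodies, taken
in pairs, form the \emph{body array}. Both are kept with Lemma~\ref{lem:chain} on
top of Lemma~\ref{lem:big}, so they are initially zero, as required. The $O(cb)$
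elements that do not fill a container are kept in a plain dictionary. We consult
it first in \op{choice} and in iterations, and otherwise ignore it.

Let $N$ be the largest power of 2 that is at most $1/c$ times the number of
containers. Divide the containers as evenly as possible into $N$ \emph{cells} of
$c$ to $2c$ consecutive containers. For each color $j$, an instance of
Theorem~\ref{thm:iter} maintains the set $C_j$ of cells in which $j$ occurs. It
is initialized on first use. These instances, and all other data described below,
reside in one scratch memory.

The \emph{index} of a container lists the spectra of its segments in $cq$ bits.
In both regimes $c/R\to0$ as $n\to\infty$, so the index fits in a word. A
\emph{scan} computes it in $O(R)$ time with $O(1)$ words, as follows.
\begin{itemize}
\item In the wide regime $R^2=\Omega(b)$ and hence $q=O(R)$. The scan looks up
one segment at a time.
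\item In the fixed regime $R=\Theta(\log b)$, and the container has $O(1)$ big
digits of bodies. The scan copies one of them at a time, together with the big
digit that holds the corresponding tags, and unpacks the copies. It obtains the
spectra by $O(2^c)$ fieldwise comparisons and repacks them with
Lemma~\ref{lem:radix}.
\end{itemize}
We divide a scan into $R-2$ \emph{quanta} of constant time, on a fixed schedule.
If a segment is changed while a scan is under way, we note its new spectrum in a
second word, and this note overrides the result of the scan.

\subsection{The Operations}

A container is in one of four states.
\begin{description}
\item[\normalfont\emph{Untouched}:] It has a zero tag entry and no record. All
its elements have color~0, so its index is known.
\item[\normalfont\emph{Regular}:] It has a nonzero tag entry and no record. Its
\emph{witness} is its last segment with a nonzero tag.
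\item[\normalfont\emph{Pending}:] It has a zero tag entry. A record names a
segment as its witness and holds the state of an unfinished scan.
\item[\normalfont\emph{Indexed}:] It has a zero tag entry, and a record holds its
index.
\end{description}

The operation \op{color} decodes a segment, and \op{setcolor} also re-encodes it.
If the tag entry is nonzero afterwards, the container is regular and any record
is erased. If the tag entry has just become zero, the container becomes pending,
with a new scan and with the changed segment as its witness. That segment was
rich before the change, so it still contains every color at least $R-1$ times. If
the container was pending and its tag entry stays zero, one quantum is executed,
and after the last quantum it becomes indexed. An untouched or indexed container
whose tag entry stays zero is indexed afterwards, with the index updated. This
maintains the invariant
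\begin{quote}
$(*)$\quad The witness of a pending container contains every color more often
than there are quanta left.
\end{quote}
So in every state we can, in constant time, find an element of a given color in
the container or determine that there is none.

The record of a cell has one bit for each of its containers and each color, which
tells whether the color occurs in the container. These are at most $2c^2=O(b)$
bits. Every record also has a marker bit that makes it nonzero. A cell has no
record in exactly two situations: It was never changed, or all of its bits would
be~1 and its first container has a nonzero tag entry. That tag entry tells the
two situations apart. A call of \op{setcolor} affects the bits and the sets $C_j$
of two colors only. A call of $\op{choice}(j)$ descends from a cell in $C_j$ to a
container and then to an element.

An iteration over $S_j$ obtains cells from an iteration over $C_j$. Within a cell
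it visits, from left to right, the containers that contain color $j$ when their
turn comes. On entering a container it makes a private copy of the index or the
pending record. For a regular container it takes the witness and starts a new
scan. It passes through the witness first, if there is one, and then through the
other segments, always from left to right. It enumerates the elements that have
color $j$ when it reaches them, and it uses the private index to skip segments.

Every call of \op{next} executes a quantum of the private scan, if one is left.
So does every change in the container from or to color $j$, which is also noted
in the private copy. Thus a call of \op{setcolor} touches at most two private
copies, and the information about $j$ in the copy for $j$ is correct. As in
$(*)$, while quanta are left, the part of the witness not yet passed contains
more elements of color $j$ than there are quanta left. Hence the private index is
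complete before it is needed, and \op{next} and \op{more} take constant time plus
$O(1)$ operations on $C_j$.

No cell is entered twice, and within a cell or container the iteration never goes
back. An element that keeps color $j$ keeps its cell in $C_j$ and its bits in the
cell record and the index set, so it is not skipped. The iteration is therefore
robust.

\subsection{The Scratch Memory}

Let $\mu$ be the number of zero tag entries. A container with a record has a zero
tag entry, and so does some container in each cell with a record. A cell that
lacks a color has at least $c$ zero tag entries, and it lacks at most $c$ colors.
Hence
\[
\sum_j(N-|C_j|)\le\mu.
\]
By Theorem~\ref{thm:iter}, the total load is $O(\mu+c)$ in case (R) and
$O(\mu+cs)$ in case (D). This also holds during an operation, since $\mu$ changes
only by $O(1)$. The number of scratch addresses, including those of
Section~\ref{sec:start}, is $O(nf/b)$, and the body array has $\Theta(nf/b)$ big
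digits. The constants in these bounds do not depend on $\kappa$.

Realize the scratch memory with Lemma~\ref{lem:scratch}, applied to the big
digits of the body array. The pool is a fixed area of $O(c)$ big digits in case
(R) and $O(cs)$ in case (D), followed by the $(\kappa-2)\mu$ unused fields of the
tag array. For a sufficiently large constant $\kappa$ the pool is always large
enough.

\subsection{Initialization in Constant Time}\label{sec:start}

As in \cite{HK16,KS18b}, we serve the first operations from temporary storage
while the tables are computed. The slots of the tag array are stored in two
instances of Lemma~\ref{lem:big}, one for each half. Memory begins with the
parameters, the plain dictionary and the tables, for whose sizes we can compute
upper bounds in constant time. Next comes the instance for the second half of the
slots, which has $\Omega(n/c)$ bits. Let $T=2^{\ce{b/4}}$. The start-up has three
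stages.

\emph{Stage 1} lasts $T$ operations, during which all tables and constants and
the rest of the memory layout are computed in the background. The scratch memory
is simulated by a trie of depth~4 and degree $O(T)$, whose nodes are arrays
initialized on the fly \cite[Exercise~2.12]{AHU74}. The trie receives $O(tT)$
writes and so takes $O(tT^2b)=o(n/c)$ bits. We place it in the area of the second
half of the slots.

\emph{Stage 2} lasts $T$ operations, each of which moves $O(t)$ words from the
trie to the real scratch memory. New writes go to the latter. It uses only the
body array and the first $O(tT)$ big digits of the pool, so it does not disturb
the trie. If a trial fails in Stage~1 or~2, we complete both stages before
repeating the trial.

During these two stages all tags and bodies are taken to be zero without being
read, and none is written. A changed segment is instead kept in loose form in an
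\emph{overlay} in the scratch memory and entered in a queue. Each container
counts its overlay segments. As long as it has any, it stays indexed, whatever
its tag entry. The two bits of its index that a change may affect are computed
from the loose form, without tables.

\emph{Stage 3} lasts $2T$ operations. Each of them moves one segment, if any is
left, from the overlay to the two arrays and erases the records that this makes
superfluous. No segment enters the overlay any longer, so no scan ever meets an
overlay segment. During the start-up, the overlay and the records kept on its
account add $O(T)$ to the load. This is at most $\mu$, because at most $4T$
containers have been changed, so the choice of $\kappa$ can allow for it.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:det}]
The tag and body arrays occupy at most $n\log c+O(b)$ bits. The plain dictionary
takes $O(c^2b)$ bits. Each operation makes $O(1)$ calls of the structures of
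Theorem~\ref{thm:iter} and $O(1)$ further accesses to the arrays and the scratch
memory.

For Theorem~\ref{thm:det} use case (D) and part (a) of Lemmas \ref{lem:big}
and~\ref{lem:small}. The fixed area of the pool has $O(cn^{2^{-t}}b^2)$ bits. In
the fixed regime this gives claim (a); if $t>\log b$, replace $t$ by
$\fl{\log b}$. In the wide regime, a constant $t$ with $2^{-t}\le\epsilon/2$
gives claim (b).

For the second claim of Theorem~\ref{thm:main} use case (R), with
$\max\{\gamma,0\}+1$ in place of $\gamma$, and again part (a) of the two lemmas.
The redundancy is $O(b^2)$, and $O(b)$ if $c$ is a power of~2.

For the first claim use part (b) of the lemmas instead, which makes the
redundancy $O(b)$. We must check their independence conditions. The answers, the
schedules and the vectors stored do not depend on the encodings of
Lemma~\ref{lem:small}. The same is then true of the operations that the user
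chooses. Unwritten elements of the arrays of Lemma~\ref{lem:big} influence the
computation only when Lemma~\ref{lem:chain} tests whether they are pointers. With
probability $1-O(1/n)$ none of them is. The accesses are then the same as in a
memory that initially holds no pointers, and those accesses are independent of
the random shifts and offsets. The remaining event adds only $O(b/n)$ to the
expected time of an access. Hence every operation takes constant expected time.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

\begin{theorem}
Let $n\ge8c\ln(2c)$. Every choice dictionary that supports robust iteration and
never errs, deterministic or randomized, must at times occupy at least
$n\log c+c\log(n/(2c))-2$ bits.
\end{theorem}

\begin{proof}
By a Chernoff bound, at least half of the $c^n$ colorings use every color at
least $n/(2c)$ times. Fix such a coloring and integers $k_0,\ldots,k_{c-1}$
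between 0 and $n/(2c)$. Create the coloring, begin an iteration for every color
$j$, and call its \op{next} operation $k_j$ times. The resulting memory state
determines the coloring, through \op{color}. It also determines each $k_j$,
because exactly $|S_j|-k_j$ further elements will be enumerated. So there are at
least $\frac12c^n(n/(2c))^c$ distinct states, while fewer than $2^{B+1}$ strings
have at most $B$ bits.
\end{proof}

For fixed $c$, the optimal redundancy of a choice dictionary with robust
iteration in constant expected time is therefore $\Theta(\log n)$.

\section{An Application}

Hagerup and Kammer \cite[proof of Theorem~8.5]{HK16} compute a shortest-path
spanning forest of a graph with $n$ vertices and $m$ edges by means of a 3-color
choice dictionary with robust iteration. Their algorithm makes $O(n+m)$ calls of
the dictionary and needs $O(n+m)$ further time and $O(\log n)$ further bits. The
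input is read-only, the output is write-only, and a directed graph must be given
with lists of both inneighbors and outneighbors. Under the same conventions,
Theorem~\ref{thm:main} yields the following.

\begin{corollary}
A breadth-first search that outputs a shortest-path spanning forest can be
carried out in $O(n+m)$ expected time with $n\log3+O(\log n)$ bits of working
memory.
\end{corollary}

For comparison, Hagerup's deterministic algorithm~\cite{Hag19b} needs
$n\log3+O((\log n)^2)$ bits for linear time. On general graphs it reaches
$n\log3+O(\log n)$ bits with a running time of $O((n+m)\log n)$.

\end{document}
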